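\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\title{$p$-adic group rings do not count involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
There are finite groups which have the same character table and isomorphic $p$-adic group rings for all primes $p$, yet contain different numbers of involutions. Thus the finite places of a group ring do not determine its real place. We also prove a converse to the Frobenius--Schur count of involutions: for a finite group $\Gamma$, the number of homomorphisms $\Gamma \to G$ is determined by the group algebras of $G$ over all fields only if $\Gamma$ has order at most two.
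\end{abstract}

\maketitle

\section{Introduction}

Call two finite groups $G$ and $H$ \emph{locally equivalent} if $\Z_pG \cong \Z_pH$ as $\Z_p$-algebras for every prime $p$, and \emph{strongly equivalent} if in addition $\Q G \cong \Q H$. Strongly equivalent groups have isomorphic group algebras over every field. Brauer asked whether the latter property forces $G \cong H$ \cite[Problem~2*]{Brauer}, and Dade showed that it does not \cite{Dade}. This leaves the problem of deciding which features of a group these algebras do record. They recognize $p$-groups \cite{RS} and simple groups \cite{Kimmerle} up to isomorphism. Here we settle the problem for the Frobenius numbers
\[ s_n(G) = |\{ g \in G : g^n = 1 \}| \]
and, more generally, for the numbers $|\Hom(\Gamma,G)|$ with $\Gamma$ finite.

The integral group ring $\Z G$ determines every $s_n(G)$ (see \cite{Sandling}), although it does not determine $G$ \cite{Hertweck}. Over fields, we have the formula of Frobenius and Schur \cite{FS},
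\[ s_2(G) = \sum_{\chi \in \Irr(G)} \nu(\chi) \chi(1), \]
whose right hand side can be read off from $\R G$. Two questions arise. Do group algebras determine any other count of this kind? And can the finite primes take over the role of the real place? For the fields $\Q_p$, a familiar example answers the second question.

\begin{lemma} \label{lem:sixteen}
Let $D_{16}$ and $Q_{16}$ be the dihedral and the generalized quaternion group of order $16$. Then $\Q_p D_{16} \cong \Q_p Q_{16}$ for all primes $p$, but $s_2(D_{16}) = 10$ and $s_2(Q_{16}) = 2$.
\end{lemma}

Indeed, with $F = \Q(\sqrt{2})$ we have $\Q D_{16} \cong \Q D_8 \times M_2(F)$ and $\Q Q_{16} \cong \Q D_8 \times (-1,-1)_F$. The quaternion algebra $(-1,-1)_F$ ramifies at the two real places of $F$ and nowhere else.

The ring $\Z_2$ tells these two groups apart, as it does any two non-isomorphic $2$-groups by the theorem of Roggenkamp and Scott \cite{RS}. So the order of an integral example must involve at least two primes. Two primes turn out to be enough.

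\begin{theorem} \label{thm:frobenius}
For every $n \ge 2$, there exist locally equivalent finite groups $G$ and $H$ with the same character table such that $s_n(G) \neq s_n(H)$. Their order has exactly two prime divisors. If $n \ge 3$, then $G$ and $H$ can be chosen strongly equivalent.
\end{theorem}

To describe the general situation, we say that a finitely generated group $\Gamma$ \emph{separates} $G$ and $H$ if $|\Hom(\Gamma,G)| \neq |\Hom(\Gamma,H)|$.

\begin{theorem} \label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A finite group $\Gamma$ separates some pair of locally equivalent groups if and only if $|\Gamma| \ge 2$.
\item A finite group $\Gamma$ separates some pair of strongly equivalent groups if and only if $|\Gamma| \ge 3$.
\item The fundamental group of a closed connected surface separates some pair of locally equivalent groups if and only if the surface has odd Euler characteristic.
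\end{enumerate}
\end{theorem}

In particular, the order of $\Gamma$ is at most two whenever $|\Hom(\Gamma,G)|$ depends only on the group algebras of $G$ over all fields. Moreover, locally equivalent groups need not have isomorphic real or rational group algebras. Passing to the products $G^i \times H^{m-i}$, one obtains arbitrarily large families of equivalent groups with pairwise different counts.

\medskip
The proof combines two pairs of groups, each mapping onto a cyclic group of prime order $\ell$. The first pair $E_0, E_1$ consists of $\ell$-groups whose group rings agree at every finite prime except $\ell$. For involutions, these are $D_8$ and $Q_8$, which differ at $2$ and at $\infty$. The second pair $K_1, K_2$ has isomorphic group rings over $\Z_\ell$, although $K_1$ and $K_2$ have different numbers of Sylow $\ell$-subgroups. There are two ways of matching the first pair with the second by fiber products, and they produce $G$ and $H$. At $\ell$, we may exchange $K_1$ and $K_2$. At all other finite primes, we may exchange $E_0$ and $E_1$. In the case of involutions, neither exchange is available over $\R$.

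The main task is to find $K_1$ and $K_2$. For a suitable prime $q$, we construct a $q$-group with two automorphisms of order $\ell$ which fix equally many irreducible characters in each degree, but whose fixed subgroups have different orders. Wreath products then lead from cyclic groups and the Klein four-group to arbitrary finite $\Gamma$.

\medskip
Some remarks on earlier work are in order. The closest predecessor is Dade's paper \cite{Dade}. The device of pairing the same building blocks in two ways, so that different primes see different isomorphisms, is due to him. We are not aware of earlier examples of locally equivalent groups with different Frobenius numbers. If only one characteristic is considered, non-isomorphic $p$-groups with isomorphic group algebras were found by Passman away from $p$ \cite{Passman}, and by Garc\'ia-Lucas, Margolis and del R\'io in characteristic $p=2$ \cite{GMR}. For arithmetic groups, forms that agree at all finite places and differ at a real place were used by Aka \cite{Aka} and by Echtler and Kammeyer \cite{EK} to show that certain properties are not profinite. The reciprocity argument by which \cite{EK} recovers a real Brauer class from the finite ones also applies to group algebras, see Proposition~\ref{prop:parity}. Our groups are very large. We do not know the least order of an example, nor whether strongly equivalent groups always have the same \emph{set} of element orders.

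\medskip
Section~\ref{sec:if} contains the constructions, which prove Theorem~\ref{thm:frobenius} and the ``if'' assertions of Theorem~\ref{thm:main}. The converse assertions are proved in Section~\ref{sec:onlyif}.

\section{Proof of Theorem~\ref{thm:main}: the ``if'' part} \label{sec:if}

Fix a prime $\ell$ and a cyclic group $C$ of order $\ell$ with a chosen generator. A \emph{graded group} is a finite group $K$ with an epimorphism $\deg \colon K \to C$. For a commutative ring $R$, the group ring $RK = \bigoplus_{c \in C} (RK)_c$ is then a $C$-graded $R$-algebra. For graded groups $K$ and $E$, we write
\[ K \boxtimes E = \{ (k,g) \in K \times E : \deg k = \deg g \}. \]
Its group ring is the subalgebra
\begin{equation} \label{eq:segre}
R[K \boxtimes E] = \bigoplus_{c \in C} (RK)_c \otimes_R (RE)_c
\end{equation}
of $RK \otimes_R RE$. Hence it depends only on the graded algebras $RK$ and $RE$.

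Let $N$ be a finite group of order prime to $\ell$ with automorphisms $t_1, t_2$ of order $\ell$. Consider the graded groups $K_i = N \rtimes_{t_i} C$, and let $n_i = [N : C_N(t_i)]$ be the number of Sylow $\ell$-subgroups of $K_i$. Given graded $\ell$-groups $E_0$ and $E_1$, we set
\begin{equation} \label{eq:GH}
G = (K_1 \boxtimes E_0) \times (K_2 \boxtimes E_1), \qquad H = (K_1 \boxtimes E_1) \times (K_2 \boxtimes E_0).
\end{equation}

\begin{proposition} \label{prop:exchange}
Suppose that there are graded isomorphisms $\Z_\ell K_1 \cong \Z_\ell K_2$ and $\Z_p E_0 \cong \Z_p E_1$ for all $p \neq \ell$. Then $G$ and $H$ are locally equivalent. If there is also a graded isomorphism $\Q E_0 \cong \Q E_1$, they are strongly equivalent.

For a finite $\ell$-group $\Gamma$, let $h_j$ be the number of homomorphisms $\Gamma \to E_j$ with image in $\ker(\deg)$, and let $h_j^*$ be the number of all other homomorphisms $\Gamma \to E_j$. Then
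\[ |\Hom(\Gamma,G)| - |\Hom(\Gamma,H)| = (n_1 - n_2)(h_1 h_0^* - h_0 h_1^*). \]
\end{proposition}

\begin{proof}
Interchanging $E_0$ and $E_1$ turns $G$ into $H$, and so does interchanging $K_1$ and $K_2$. The assertions on equivalence therefore follow from \eqref{eq:segre}.

A homomorphism $\Gamma \to K_i \boxtimes E_j$ is a pair of homomorphisms to $K_i$ and $E_j$ which lift the same $\varphi \colon \Gamma \to C$. As $|N|$ is prime to $\ell$, every lift of $\varphi$ to $K_i$ is trivial on $\ker \varphi$. So there is one such lift if $\varphi$ is trivial, and there are $n_i$ otherwise. This gives $|\Hom(\Gamma, K_i \boxtimes E_j)| = h_j + n_i h_j^*$, and the formula follows by expanding the two products.
\end{proof}

We first construct $K_1$ and $K_2$. Call an odd prime $q$ \emph{admissible} if $q \equiv 1 \bmod \ell$ and the multiplicative order $f$ of $\ell$ modulo $q$ is prime to $\ell$. There are infinitely many admissible primes. For $\ell = 2$, every prime $q \equiv 7 \bmod 8$ qualifies, since $f$ divides the odd number $(q-1)/2$. For odd $\ell$, the fields $\Q(\zeta_\ell, \sqrt[\ell]{\ell})$ and $\Q(\zeta_{\ell^2})$ are distinct Galois extensions of $\Q$ of the same degree. By Chebotarev's theorem, infinitely many primes $q$ split completely in the first and not in the second. For these, $f$ divides $(q-1)/\ell$, which is prime to $\ell$. From now on, $q$ denotes an admissible prime.

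\begin{proposition} \label{prop:elladic}
Let $N$ be a finite group of exponent $q$ with automorphisms $t_1, t_2$ of order $\ell$. Suppose that $t_1$ and $t_2$ fix the same number of irreducible characters of $N$ in each degree. Then $\Z_\ell K_1 \cong \Z_\ell K_2$ as graded algebras.
\end{proposition}

\begin{proof}
Since $\ell \nmid |N|$, the ring $\Z_\ell N$ is the product of the matrix rings $M_{\psi(1)}(\Z_\ell[\psi])$, where $\psi$ runs through $\Irr(N)$ modulo Galois conjugacy over $\Q_\ell$ \cite[\S 41]{Reiner}. A nontrivial $\psi$ has field of values $\Q(\zeta_q)$, as one sees by evaluating it on the center of $N/\ker \psi$. So apart from the factor $\Z_\ell$ of the trivial character, each factor has the form $\Lambda = M_m(\mathcal{O})$. Here $\mathcal{O} = \Z_\ell[\zeta_q]$ has degree $f$, the number $m$ is a power of $q$, and $\Lambda$ accounts for $f$ characters of degree $m$.

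Let $t \in \{t_1,t_2\}$. The graded algebra $\Z_\ell N \rtimes_t C$ decomposes according to the $t$-orbits of factors. The factor $\Z_\ell$ contributes $\Z_\ell C$. An orbit of length $\ell$ contributes $\Lambda^\ell \rtimes C$, with $C$ acting by cyclic shifts.

Suppose that $t$ preserves $\Lambda$. As $f$ is prime to $\ell$, it acts trivially on the center $\mathcal{O}$, so it fixes the $f$ corresponding characters. Conversely, a fixed character belongs to a preserved factor. Being $\mathcal{O}$-linear, $t$ acts on $\Lambda$ as conjugation by some $u \in \operatorname{GL}_m(\mathcal{O})$, and $u^\ell$ is a scalar $\lambda \in \mathcal{O}^\times$. We have $\lambda^m = (\det u)^\ell$ with $m$ prime to $\ell$, so $\lambda$ is an $\ell$-th power in $\mathcal{O}^\times$. After rescaling, $u^\ell = 1$. The homogeneous element $u^{-1}t$ of $\Lambda \rtimes C$ then centralizes $\Lambda$ and has order $\ell$. Thus $\Lambda \rtimes C \cong \Lambda \otimes_{\Z_\ell} \Z_\ell C$ as graded algebras.

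The graded isomorphism type therefore depends only on $N$ and on the number of preserved factors of each size. By assumption, these numbers agree for $t_1$ and $t_2$.
\end{proof}

We will assemble $N$ from groups of Heisenberg type. Let $W$ be a finite dimensional $\F_q$-vector space, let $(U_i)_{i \in I}$ be a finite family of subspaces of $W$, and let $J \subseteq I$. Form the external direct sum $U = \bigoplus_{i \in I} U_i$ and the group
\[ A = (U \oplus W) \rtimes \F_q^I, \qquad x \cdot (u,w) = \Big(u,\, w + \sum_{i \in I} x_i u_i\Big). \]
The subgroup $W$ is central and $A/W$ is abelian. As $q$ is odd and $A$ is generated by elements of order $q$, the group $A$ has exponent $q$. Fix $\omega \in \F_q^\times$ of order $\ell$. We define two automorphisms of $A$. The automorphism $\alpha$ multiplies $x_i$ by $\omega$ and $u_i$ by $\omega^{-1}$ for all $i \notin J$, and leaves the other coordinates unchanged. The automorphism $\alpha'$ multiplies $U \oplus W$ by $\omega$ and fixes $\F_q^I$. We identify characters of $\F_q$-vector spaces with linear forms, and put
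\[ a = \sum_{i \in J} (1 + \dim U_i), \qquad I(\zeta) = \{ i \in I : \zeta(U_i) \neq 0 \} \quad \text{for } \zeta \in W^*. \]

\begin{proposition} \label{prop:characters}
The irreducible characters of $A$ lying over $\zeta \in W^*$ have degree $q^{|I(\zeta)|}$, and $\alpha$ fixes exactly $q^{a - 2|I(\zeta) \cap J|}$ of them. The automorphism $\alpha'$ fixes exactly $q^{|I|}$ irreducible characters of $A$, all linear. Moreover, $|C_A(\alpha)| = q^a |W|$ and $|C_A(\alpha')| = q^{|I|}$.
\end{proposition}

\begin{proof}
The group $\F_q^I$ acts on a character $(\eta,\zeta) \in U^* \oplus W^*$ by adding multiples of $\zeta|_{U_i}$ to the components $\eta_i$. The stabilizer is $\F_q^{I \setminus I(\zeta)}$. By the method of little groups \cite[Section~8.2]{Serre}, the irreducible characters over $\zeta$ have degree $q^{|I(\zeta)|}$ and are parametrized by
\[ \bigoplus_{i \in I(\zeta)} U_i^* / \langle \zeta|_{U_i} \rangle \ \oplus \bigoplus_{i \notin I(\zeta)} (U_i \oplus \F_q)^*. \]
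The $i$-th summand has dimension $\dim U_i - 1$ in the first sum and $\dim U_i + 1$ in the second. The automorphism $\alpha$ acts trivially on the summands with $i \in J$ and has no nonzero fixed vector in the others. This proves the first assertion. A character fixed by $\alpha'$ must have $\zeta = 0$, and then $\eta = 0$. So these characters are the ones inflated from $\F_q^I$. The centralizers are computed coordinate by coordinate.
\end{proof}

\begin{proposition} \label{prop:N}
There exist a finite group $N$ of exponent $q$ and automorphisms $t_1,t_2$ of order $\ell$ which fix the same number of irreducible characters in each degree, and for which $n_2 = q^{2q-2} n_1$.
\end{proposition}

\begin{proof}
Let $W$ have basis $v_1, \ldots, v_{2q-1}$. Set $J = \{1, \ldots, q\}$ and
\[ U_i = \langle v_{2i-1}, v_{2i}, \ldots, v_{2q-1} \rangle \qquad (i \in J). \]
For $0 \neq \zeta \in W^*$, let $r(\zeta)$ be the number of $i \in J$ with $\zeta(U_i) \neq 0$. If $k$ is the largest index with $\zeta(v_k) \neq 0$, then $r(\zeta) = \lceil k/2 \rceil$, and there are $(q-1)q^{k-1}$ forms with given $k$. The index $k$ takes $q$ odd and $q-1$ even values, so
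\begin{equation} \label{eq:sum}
\sum_{\zeta \neq 0} q^{-2r(\zeta)} = (q-1)\big( q \cdot q^{-2} + (q-1) \cdot q^{-1} \big) = q-1.
\end{equation}

The number $r(\zeta)$ depends only on the hyperplane $\ker \zeta$. We enlarge the family $(U_i)_{i \in J}$ to a family $(U_i)_{i \in I}$ by adding $r(\zeta)$ copies of each hyperplane $\ker \zeta$ of $W$. Let $d = |I \setminus J|$, so that $|I| = q+d$. A nonzero form vanishes on exactly one hyperplane, whence
\[ |I(\zeta)| = r(\zeta) + (d - r(\zeta)) = d \qquad \text{for all } \zeta \neq 0. \]
Let $(A, \alpha, \alpha')$ be the resulting group with its automorphisms. Let $(B,\beta,\beta')$ be obtained in the same way from a one-dimensional space $W$, the family consisting of $d$ copies of $W$, and the empty set $J$. All irreducible characters of $A$ and $B$ have degree $1$ or $q^d$. With $a$ referring to the group $A$, Proposition~\ref{prop:characters} and \eqref{eq:sum} give the following table.
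\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccc}
 & \alpha & \alpha' & \beta & \beta' \\ \hline
\text{fixed characters of degree } 1 & q^a & q^{q+d} & 1 & q^d \\
\text{fixed characters of degree } q^d & (q-1)q^a & 0 & q-1 & 0 \\
\text{order of the fixed subgroup} & q^{a+2q-1} & q^{q+d} & q & q^d
\end{array}
\]
Now define
\begin{gather*}
N = A \times B \times \F_q^{\,q+d} \times \F_q^{\,a+d}, \\
t_1 = (\alpha, \beta', 1, \omega), \qquad t_2 = (\alpha', \beta, \omega, 1),
\end{gather*}
and put $b = a + 2d + q$. Each of $t_1$ and $t_2$ fixes $q^b$ linear characters, $(q-1)q^b$ irreducible characters of degree $q^d$, and no others. On the other hand, $|C_N(t_1)| = q^{b+2q-1}$ and $|C_N(t_2)| = q^{b+1}$.
\end{proof}

For the rest of the section, $K_1$ and $K_2$ are the graded groups obtained from Proposition~\ref{prop:N}. By Proposition~\ref{prop:elladic}, they satisfy the hypothesis at $\ell$ in Proposition~\ref{prop:exchange}, and $n_1 \neq n_2$.

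\medskip
We turn to the groups $E_0$ and $E_1$. Let $e > 1$ be a power of $\ell$. Let $D$ be a finite $\ell$-group, $\sigma$ an automorphism of $D$ with $\sigma^e = 1$, and $w$ a central element of $D$ fixed by $\sigma$. For $j = 0,1$, we form the cyclic extension
\begin{equation} \label{eq:E}
E_j = \langle D, x \mid x g x^{-1} = \sigma(g) \text{ for } g \in D, \ x^e = w^j \rangle
\end{equation}
of order $e|D|$. It is graded by sending $D$ to $1$ and $x$ to the generator of $C$. Suppose that $RD$ has a central unit $u$ with
\begin{equation} \label{eq:norm}
u \, \sigma(u) \cdots \sigma^{e-1}(u) = w.
\end{equation}
Then $(ux)^e = w$ in $RE_0$. So the identity on $RD$ and $x \mapsto ux$ define a graded isomorphism $RE_1 \to RE_0$.

For the first application, let $D$ be the abelian group of order $e^2$ with generators $y,z$ and relations $z^e = 1$ and $y^e = z^{e(e-1)/2}$. Let $\sigma(y) = yz$, $\sigma(z) = z$, and $w = z^{e/\ell}$. We call the resulting groups $E_0,E_1$ the \emph{standard pair of level $e$}. The standard pair of level $2$ is $D_8, Q_8$.

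\begin{proposition} \label{prop:standard}
For the standard pair of level $e$, there are graded isomorphisms $\Z_p E_0 \cong \Z_p E_1$ for all $p \neq \ell$. If $e \neq 2$, there is also a graded isomorphism $\Q E_0 \cong \Q E_1$. Every element of nontrivial degree in $E_0$ satisfies $g^e = 1$, while no element of nontrivial degree in $E_1$ does.
\end{proposition}

\begin{proof}
Let $R$ be a ring in which $\ell$ is invertible. The $\sigma$-invariant idempotent $\ell^{-1}(1 + w + \cdots + w^{\ell-1})$ gives a decomposition $RD = R[D/\langle w \rangle] \times S$, where
\[ S = R'[y]/\big(y^e - (-1)^{e-1}\big), \qquad R' = R[z]/(\Phi_e(z)), \]
and $\Phi_e$ is the cyclotomic polynomial. On the first factor, $u=1$ solves \eqref{eq:norm}. It remains to solve \eqref{eq:norm} in $S$, on which $\sigma$ acts $R'$-linearly. Note that differences of distinct powers of $z$ are units in $R'$.

If $\ell$ is odd, then $S$ is the product of the $e$ rings $R'[y]/(y - z^k)$, which $\sigma$ permutes cyclically. We take $u = (w,1,\ldots,1)$. If $\ell = 2$ and $e \ge 4$, then $S$ is the product of the $e/2$ rings $R'[y]/(y^2 - z^k)$ with $k$ odd, and again $\sigma$ permutes them cyclically. We take $u = (z^{e/4},1,\ldots,1)$. In each factor, the left hand side of \eqref{eq:norm} is then $z^{e/2} = w$. These two cases cover $R = \Q$ as well as $R = \Z_p$. If $e = 2$, then $S = R[y]/(y^2+1)$, and for $u = \lambda + \mu y$, equation \eqref{eq:norm} reads $\lambda^2 + \mu^2 = -1$. This is solvable in $\Z_p$ for all odd $p$.

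Finally, let $g = y^k z^m x^i \in E_j$ with $\ell \nmid i$. Then
\[ g^e = y^{ke} z^{ik\,e(e-1)/2} x^{ie} = z^{k(1+i)\,e(e-1)/2} \, w^{ij} = w^{ij}, \]
because $(1+i)(e-1)$ is even. As $w$ has order $\ell$, the last assertion follows.
\end{proof}

\begin{proposition} \label{prop:table}
For the standard pair and $i = 1,2$, the groups $K_i \boxtimes E_0$ and $K_i \boxtimes E_1$ have the same character table.
\end{proposition}

\begin{proof}
Write $L_j = K_i \boxtimes E_j = N \rtimes E_j$. Both groups contain $M = N \times D$ as a normal subgroup of index $e$, and in both $x$ induces the same automorphism of $M$. They also have the same central quotient $\overline{L} = L_j / \langle w \rangle$.

If $g \in Mx^k$ with $e \nmid k$, then $y^{-1} g y = g z^k$. Since $w \in \langle z^k \rangle$, the element $g$ is conjugate to $gw$. So the classes of $L_j$ outside $M$ are full preimages of classes of $\overline{L}$, while the classes inside $M$ do not depend on $j$. This identifies the classes of $L_0$ with those of $L_1$, compatibly with the characters inflated from $\overline{L}$.

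Any other irreducible character of $L_j$ lies over some $\psi \times \theta \in \Irr(N \times D)$ with $\theta(w) \neq 1$. Then $\theta(z)$ has order $e$, and $\theta(\sigma^k(y)) = \theta(y)\theta(z)^k$ shows that the inertia group is $M$. Hence these characters vanish outside $M$, and their restrictions to $M$ are the sums over the $x$-orbits of such characters $\psi \times \theta$. This description is independent of $j$.
\end{proof}

We can now prove Theorem~\ref{thm:frobenius}. Given $n \ge 2$, choose a prime divisor $\ell$ of $n$ and let $e$ be the $\ell$-part of $n$. If $n \ge 3$, we can arrange that $e \neq 2$. Choose an admissible prime $q \nmid n$, and define $G$ and $H$ by \eqref{eq:GH}, using the standard pair of level $e$. By Propositions~\ref{prop:exchange} and~\ref{prop:standard}, they are locally equivalent, and strongly equivalent if $n \ge 3$. By Proposition~\ref{prop:table}, they have the same character table. Their order involves only $\ell$ and $q$, so $s_n = s_e$ for both groups. For $\Gamma = \Z/e$, Proposition~\ref{prop:standard} gives $h_0^* > 0$ and $h_1^* = 0$, and clearly $h_1 \ge 1$. Therefore
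\[ s_n(G) - s_n(H) = (n_1 - n_2) h_1 h_0^* \neq 0. \]
This proves Theorem~\ref{thm:frobenius}. For $n = 2$ and $q = 7$, the counts are $s_2(G) = 4 + 8n_1$ and $s_2(H) = 4 + 8 \cdot 7^{12} n_1$.

\medskip
One more example is needed to reach all finite groups $\Gamma$.

\begin{proposition} \label{prop:klein}
The Klein four-group $V$ separates a pair of strongly equivalent groups.
\end{proposition}

\begin{proof}
Let $\ell = e = 2$. Let $D = \langle y_1,y_2,c,w \rangle \rtimes \langle s \rangle$, where the first factor is elementary abelian of order $16$, and the involution $s$ fixes $c$ and $w$ and acts by $y_1 \mapsto y_1 c$ and $y_2 \mapsto y_2 c w$. Let $\sigma$ fix $s$, $c$ and $w$, and send $y_i$ to $y_i w$. Define $E_0$ and $E_1$ by \eqref{eq:E}. The element
\[ u = \frac{1+w}{2} + \frac{(1-w)(1+c)}{4}\, y_1 + \frac{(1-w)(1-c)}{4}\, y_2 \]
is a central unit of $\Z[\frac12]D$ with $u\,\sigma(u) = w$. So the groups $G$ and $H$ in \eqref{eq:GH} are strongly equivalent.

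For $\Gamma = V$, we have $h_0 = h_1 = |\Hom(V,D)|$. It thus suffices to show $h_0^* \neq h_1^*$. The number $h_j^*$ is three times the number of ordered commuting pairs of involutions in the coset $Dx \subset E_j$. The subgroup $\langle c,w \rangle$ is central of exponent two, and for $a_1,a_2,k,i \in \{0,1\}$ we have
\[ (y_1^{a_1} y_2^{a_2} s^k x^i)^2 = c^{\,k(a_1+a_2)} \, w^{\,k a_2 + i(a_1+a_2+j)}. \]
So the involutions in $Dx$ form three cosets of $\langle c,w \rangle$, with $(a_1,a_2,k)$ equal to
\begin{align*}
&(0,0,0),\ (1,1,0),\ (0,0,1) && \text{if } j = 0, \\
&(1,0,0),\ (0,1,0),\ (1,1,1) && \text{if } j = 1.
\end{align*}
Two involutions commute if and only if their product has trivial square. By the formula with $i=0$, this means that the sum of their triples modulo $2$ has $k=0$ or equals $(0,0,1)$. This holds for seven ordered pairs of triples if $j=0$, and for five if $j=1$. Hence $h_0^* = 3 \cdot 16 \cdot 7$ and $h_1^* = 3 \cdot 16 \cdot 5$.
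\end{proof}

\begin{proposition} \label{prop:wreath}
Every finite group $\Gamma$ of order at least three separates a pair of strongly equivalent groups.
\end{proposition}

\begin{proof}
Call a function on finite groups \emph{invariant} if it agrees on strongly equivalent groups, and assume that $X \mapsto |\Hom(\Gamma,X)|$ is invariant. We have $R[X \wr S_m] = (RX)^{\otimes m} \rtimes S_m$, so $X \mapsto |\Hom(\Gamma, X \wr S_m)|$ is invariant for every $m$.

We use the standard enumeration of homomorphisms to wreath products, compare \cite{Mueller}. Let $T_m(X)$ be the number of homomorphisms $\Gamma \to X \wr S_m$ which induce a transitive action on $\{1,\ldots,m\}$. Decomposing into orbits gives
\[ |\Hom(\Gamma, X \wr S_m)| = \sum_{\mathcal{P}} \prod_{P \in \mathcal{P}} T_{|P|}(X), \]
where $\mathcal{P}$ runs through the partitions of the set $\{1,\ldots,m\}$. By induction on $m$, every $T_m$ is invariant. A subgroup $\Delta \le \Gamma$ of index $m$ is the stabilizer of $1$ in exactly $(m-1)!$ transitive actions. A lift of such an action to $X \wr S_m$ is an action on $\{1,\ldots,m\} \times X$ which covers it and commutes with right multiplication by $X$. It is specified freely by the action of $\Delta$ on the fiber over $1$, and by the maps from this fiber to the other $m-1$ fibers that are induced by fixed coset representatives. Consequently,
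\[ T_m(X) = (m-1)! \, |X|^{m-1} \sum_{[\Gamma : \Delta] = m} |\Hom(\Delta,X)|, \]
and the sum on the right is invariant for every $m$.

If an odd prime $\ell$ divides $|\Gamma|$, then $m = |\Gamma|/\ell$ shows that $s_\ell$ is invariant, contrary to Theorem~\ref{thm:frobenius}. Otherwise, $\Gamma$ is a $2$-group of order at least four. Taking $m = |\Gamma|/4$, we see that $\lambda s_4(X) + \mu |\Hom(V,X)|$ is invariant for some $(\lambda,\mu) \neq (0,0)$. Replacing $X$ by $X \times \Z/2$, so is $2\lambda s_4(X) + 4\mu |\Hom(V,X)|$. Thus both $\lambda s_4$ and $\mu|\Hom(V,\cdot)|$ are invariant. This contradicts Theorem~\ref{thm:frobenius} or Proposition~\ref{prop:klein}.
\end{proof}

Together with the case $n=2$ of Theorem~\ref{thm:frobenius}, this proves the ``if'' parts of (i) and (ii).

\medskip
It remains to treat surfaces. Let $\Sigma_g$ be the closed orientable surface of genus $g$, and let $P_k$ be the connected sum of $k$ projective planes, which has Euler characteristic $2-k$. For a finite group $X$, the classical formulas of Frobenius, Schur and Mednykh (see \cite{MY}) state that
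\begin{equation} \label{eq:surfaces}
\begin{aligned}
|\Hom(\pi_1 \Sigma_g, X)| &= |X|^{2g-1} \sum_{\chi \in \Irr(X)} \chi(1)^{2-2g}, \\
|\Hom(\pi_1 P_k, X)| &= |X|^{k-1} \sum_{\chi \in \Irr(X)} \nu(\chi)^k \chi(1)^{2-k}.
\end{aligned}
\end{equation}

\begin{proposition} \label{prop:surfaces}
The groups $G$ and $H$ constructed from the standard pair of level $2$ are separated by $\pi_1 P_k$ for every odd $k$.
\end{proposition}

\begin{proof}
Put $Z_k(X) = \sum_\chi \nu(\chi)\chi(1)^{2-k}$. This is multiplicative in direct products, and we must show $Z_k(G) \neq Z_k(H)$. For $\psi \in \Irr(N)$, let
\[ \tau_i(\psi) = \frac{1}{|N|} \sum_{g \in N} \psi\big(g\, t_i(g)\big), \qquad \rho_i(k) = \sum_{\psi \in \Irr(N)} \tau_i(\psi)\psi(1)^{2-k}. \]
The twisted indicator $\tau_i(\psi)$ is $\pm 1$ if $\psi \circ t_i = \overline{\psi}$, and is $0$ otherwise \cite{KM}. We use the following consequence of the definition of $\nu$. If an irreducible character $\chi$ is induced from a character $\phi$ of a subgroup $M$ of index two, then $\nu(\chi) = \nu(\phi) + |M|^{-1}\sum_{g \notin M} \phi(g^2)$.

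As $|N|$ is odd, no nontrivial $\psi \in \Irr(N)$ is real. Hence the only real irreducible characters of $K_i$ are the two characters of $C$ and those induced from nontrivial $\psi$ with $\psi \circ t_i = \overline{\psi}$. The latter have indicator $\tau_i(\psi)$, and each arises from two choices of $\psi$. This gives
\[ Z_k(K_i) = 2 + 2^{1-k}(\rho_i(k) - 1). \]
The quotient of $K_i \boxtimes E_j$ by $\langle w \rangle$ is $K_i \times \Z/2$. The remaining irreducible characters of $K_i \boxtimes E_j$ are induced from the characters $\psi \times \theta$ of $N \times D$, where $\theta$ is a fixed faithful character of $D \cong \Z/4$, and each $\psi \in \Irr(N)$ occurs once. All elements of $Dx$ have square $w^j$, so the indicator is $(-1)^j\tau_i(\psi)$. With $\kappa = 4 - 2^{2-k} > 0$, we obtain
\[ Z_k(K_i \boxtimes E_0) = \kappa + 2^{3-k}\rho_i(k), \qquad Z_k(K_i \boxtimes E_1) = \kappa, \]
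and therefore
\[ Z_k(G) - Z_k(H) = 2^{3-k}\kappa\,\big(\rho_1(k) - \rho_2(k)\big). \]

Suppose that $\psi \circ t_1 = \overline{\psi}$. Since $\alpha$ fixes $W \le A$ pointwise, the $A$-component of $\psi$ is trivial on $W$, hence linear. So $\psi$ has degree $1$ or $q^d$. The same holds for $t_2$, with $B$ in place of $A$. A linear character inverted by $t_i$ has $\tau_i(\psi) = 1$. The group of linear characters of $N$ is the direct product of the fixed and the inverted ones, so $t_1$ and $t_2$ invert equally many. It follows that $\rho_1(k) - \rho_2(k) = \delta\, q^{d(2-k)}$ for an integer $\delta$ independent of $k$. Since $Z_1 = s_2$ and $s_2(G) \neq s_2(H)$, we have $\delta \neq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the ``only if'' part} \label{sec:onlyif}

The trivial group separates no pair, which settles (i). For (ii), it remains to consider $\Gamma = \Z/2$. Strongly equivalent groups have isomorphic real group algebras. An irreducible character of degree $m$ has indicator $1$, $0$ or $-1$ according as its simple factor in the real group algebra is $M_m(\R)$, $M_m(\C)$ or $M_{m/2}(\mathbb{H})$, and a factor of the first or third kind belongs to exactly one character. So the Frobenius--Schur formula shows that $s_2$ agrees on the two groups.

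For surfaces of even Euler characteristic, the sums in \eqref{eq:surfaces} involve only the degrees of all irreducible characters, or of the real-valued ones. Part (iii) therefore follows from the first sentence of the next proposition. Its second sentence records what the finite places still know about the signs of the indicators.

\begin{proposition} \label{prop:parity}
In each degree, locally equivalent groups have the same number of irreducible characters and the same number of real-valued irreducible characters. Moreover, in each degree their numbers of irreducible characters with indicator $-1$ are congruent modulo two.
\end{proposition}

\begin{proof}
The character degrees of $G$ are the sizes of the matrix factors of $\overline{\Q}_p G$ for any prime $p$. By Dirichlet's theorem, there is a prime $p \equiv -1 \bmod |G|$. The Frobenius automorphism at $p$ acts on character values as complex conjugation. So the real-valued irreducible characters of degree $m$ correspond bijectively to the simple factors of $\Q_p G$ which have center $\Q_p$ and dimension $m^2$.

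For the last assertion, let $A_1, \ldots, A_r$ be those simple factors of $\Q G$ which have dimension $m^2$ over their centers. Their completions at the places over $p$ are exactly the simple factors of $\Q_p G$ with the same property. Hence the sum in $\Q/\Z$ of the local Brauer invariants of $A_1, \ldots, A_r$ over all finite places is determined by the algebras $\Q_p G$. By the Albert--Brauer--Hasse--Noether theorem, the invariants of each $A_i$ over all places add up to zero. Thus the sum over the real places is determined as well. The real places at which the $A_i$ ramify correspond bijectively to the irreducible characters of degree $m$ with indicator $-1$, and each of them contributes $\frac12$.
\end{proof}

\end{document}
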